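# Multipliers and Cesàro means for orthogonal polynomials without an addition formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a multiplier theorem, the Littlewood–Paley inequality and the maximal Cesàro inequality for the orthogonal polynomials of every measure on a compact subset of $\mathbb R^d$ that is doubling for the Dubiner metric. If $Q$ is the doubling exponent, they hold for $|1/p-1/2|<1/Q$, with order of smoothness greater than $Q|1/p-1/2|$. Both thresholds are sharp up to endpoints, already for weights on the sphere that are bounded above and below. We also prove that high localization of polynomial kernels is preserved when the measure is multiplied by a smooth positive function. This gives all $1<p<\infty$ for every smooth positive multiple of the classical weights on spheres, balls, simplices and cones.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be compact and let $\mu$ be a finite Borel measure with support $\Omega$. Let $\Pi_n$ be the space of polynomials of degree at most $n$, restricted to $\Omega$. Let $\operatorname{proj}_n$ be the orthogonal projection of $L^2(\mu)$ onto $\Pi_n\ominus\Pi_{n-1}$. Write
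$$N=\sum_n n\operatorname{proj}_n,\qquad m(N)=\sum_n m(n)\operatorname{proj}_n,\qquad S_n^\delta=\sum_{k\le n}\frac{A^\delta_{n-k}}{A_n^\delta}\operatorname{proj}_k,$$
where $A_n^\delta=\binom{n+\delta}{n}$. The basic problem is to decide when $m(N)$ and $\sup_n|S_n^\delta f|$ are bounded on $L^p(\mu)$.

### Previous results

In several variables, the known answers rest on special structure.

- Bonami and Clerc [BC] treated the sphere. Dai and Xu [DX] treated product weights on the sphere and the classical weights on the ball and simplex. Xu [X1] treated Jacobi weights on cones, and more generally weights with an addition formula and a pointwise maximal bound.
- Abstract spectral multiplier theorems assume off-diagonal decay of a heat kernel or a similar operator [DOS, COSY]. Such bounds are known for the classical weights on the ball and simplex [KPX]. For expansions attached to root systems, see [LR].
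- Highly localized kernels were known on a few regular domains, in each case through an explicit formula. See the survey [X3].

In one variable, Freud's method [Fr] derives $(C,1)$ summability from bounds on Christoffel functions, and [AAD] treats $A_2$ weights on the circle.

To my knowledge, no multiplier theorem for $p\ne2$ was known for Lebesgue measure on a general convex body, or for a general positive weight on $\mathbb S^2$.

### Setting

Every compact set carries the *Dubiner metric*
$$\rho(x,y)=\sup\Big\{\frac{|P(x)-P(y)|}{n}:\ n\ge1,\ P\in\Pi_n,\ \|P\|_\infty\le1\Big\}\le 2 .$$
Real polynomials give the same supremum. Balls $B(x,r)$ refer to $\rho$, and $V(x,r)=\mu(B(x,r))$. Our only standing hypothesis is
$$0<V(x,\lambda r)\le C_0\lambda^QV(x,r)\qquad(x\in\Omega,\ r>0,\ \lambda\ge1).\tag{D}$$
Put
$$\gamma_p=Q\,\big|\tfrac1p-\tfrac12\big|.$$

Fix $\eta\in C^\infty(\mathbb R)$ with $\eta=1$ on $(-\infty,1]$, $\eta=0$ on $[2,\infty)$ and $\eta'<0$ on $(1,2)$. Set $\psi=\eta-\eta(2\,\cdot)$, $\psi_0=\eta$, and $\psi_j=\psi(2^{-j}\cdot)$ for $j\ge1$. With $C^s$ the Hölder space, define
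$$\|m\|_{(s)}=\sup|m|+\sup_{t>0}\|\psi\, m(t\,\cdot)\|_{C^s}.$$

### New results

**Theorem A.** *Assume (D). Let $1<p<\infty$ and $\gamma_p<1$.*

*(a) If $s>\gamma_p$, then $\|m(N)f\|_p\le C\|m\|_{(s)}\|f\|_p$.*

*(b) $\big\|(\sum_j|\psi_j(N)f|^2)^{1/2}\big\|_p\asymp\|f\|_p$.*

*(c) If $\delta>\gamma_p$, then $\|\sup_n|S_n^\delta f|\|_p\le C\|f\|_p$, and $S_n^\delta f\to f$ in $L^p$ and almost everywhere.*

Interpolating linearly between integers, (a) covers every sequence with $\sup_n(|m_n|+n|m_{n+1}-m_n|)<\infty$. Here are two examples, in which $h\asymp1$ is any measurable weight.

- On any convex body in $\mathbb R^d$, the measure $h\,dx$ satisfies (D) with $Q=2d$. Indeed, Theorems 2.1 and 2.2 of Dai and Prymak [DP] show that their explicit metric is equivalent to $\rho$. Their Theorem 2.3 gives Lebesgue measure the doubling constant $4^d$. So Theorem A holds for $\frac{2d}{d+1}<p<\frac{2d}{d-1}$.
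- On $\mathbb S^d$, $\rho$ is equivalent to geodesic distance, and $h$ times surface measure has $Q=d$. On $\mathbb S^2$ we obtain all $1<p<\infty$.

**Theorem B.** *Let $Q\ge1$, $1\le p\le\infty$ and $0<\kappa<\min(\gamma_p,2)$. There are a weight $h\asymp1$ on $[-1,1]$ and integers $a_k\to\infty$ with the following property. The measure $h(x)(1-x^2)^{Q/2-1}dx$ satisfies (D). With $n_k=3\cdot2^{a_k}$, for every $F\in C^2[0,\infty)$ with $F'(1)\neq0$ and all large $k$,*
$$\|\operatorname{proj}_{n_k+4}\|_{p\to p}\ge n_k^{\kappa},\qquad \|F(N/n_k)\|_{p\to p}\ge n_k^{\kappa-1}.$$
*If $Q=d$ is an integer, the same holds for the weight $h(x_{d+1})$ on $\mathbb S^d$.*

This shows that Theorem A is sharp in both parameters.

- If $\gamma_p>1$, take $\kappa>1$. The choice $F(\lambda)=e^{-\lambda}$ shows that the Abel means are unbounded. So (a) fails for every $s$. Since Abel means are averages of Cesàro means, (c) fails for every $\delta$. The choice $F(\lambda)=\psi(3\lambda/2)$ shows that (b) fails.
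- If $\gamma_p\le1$, then (a) fails for $s<\gamma_p$ and (c) fails for $\delta<\gamma_p$. Indeed, (a) implies $\|\operatorname{proj}_n\|_{p\to p}\le Cn^s$. Likewise (c) implies $\|\operatorname{proj}_n\|_{p\to p}\le Cn^\delta$, because $\operatorname{proj}_n=\sum_kA_{n-k}^{-\delta-2}A_k^\delta S_k^\delta$.

Smoothness of the weight restores the full range of $p$. Say that $\mu$ has *highly localized kernels* if the kernel $L_n$ of $\eta(N/n)$ satisfies, for every $M$ and all $n\in\mathbb N$,
$$|L_n(x,y)|\le \frac{C_M\,(1+n\rho(x,y))^{-M}}{\sqrt{V(x,1/n)V(y,1/n)}}.\tag{L}$$

**Theorem C.** *Suppose $\mu$ satisfies (D) and (L). Let $h\in C^\infty(\mathbb R^d)$ be positive on $\Omega$. Then $h\mu$ satisfies (L), and statements (a)–(c) of Theorem A hold for $h\mu$ for all $1<p<\infty$.*

Theorem C applies to the classical weights on the sphere, ball, simplex, conic surface and cone for which localization is established in [X2, X3]. Those sources give (L), and a companion Lipschitz estimate, for an explicit metric $\mathsf d$. That metric is equivalent to $\rho$. The Lipschitz estimate and the reproducing property of $L_n$ give $\rho\le C\mathsf d$. Conversely, let $r=\mathsf d(x,y)$ and $n=\lceil C/r\rceil$. Applying $\eta(N/n)$ to the indicator of $B_{\mathsf d}(x,r/2)$ gives a uniformly bounded polynomial that is near $1$ at $x$ and near $0$ at $y$. Hence $\rho\ge c\,\mathsf d$.

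The endpoint cases $\gamma_p=1$ and $s,\delta=\gamma_p$ are not settled here. Sharpness refers to the class (D); an individual measure may do better.

**Notation.** We normalize $\mu(\Omega)=1$. Unmarked operator norms are $L^2\to L^2$, and $\mathcal M$ is the Hardy–Littlewood maximal operator of $(\Omega,\rho,\mu)$. Functions are identified with multiplication operators. The algebraic fact behind all three proofs is
$$\operatorname{proj}_a\,q\,\operatorname{proj}_b=0\qquad\text{if }q\in\Pi_k\text{ and }|a-b|>k.\tag{1}$$

## 2. Polynomial cut-offs

The first lemma extends the fast decreasing polynomials of [DP], which use ideas of Dubiner. The second is a Peetre-type maximal estimate.

**Lemma 1.** *Let $\emptyset\ne E\subset\Omega$, $r>0$ and $L\ge1$. There is a polynomial $q$ of degree at most $CL^2/r$ with $0\le q\le1$ on $\Omega$ and*
$$1-q\le e^{-L}\ \text{ on }E,\qquad q(z)\le e^{-L\sqrt{\rho(z,E)/r}}\ \text{ if }\rho(z,E)\ge r .$$

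*Proof.* **Two points.** Let $x\ne y$. Choose a real $P\in\Pi_n$ with $\|P\|_\infty\le1$ and $\Delta=P(x)-P(y)\ge n\rho(x,y)/2$. Jackson's theorem gives a polynomial $J:[-1,1]\to[0,1]$ of degree at most $C/\Delta$ with $J(P(x))\ge0.9$ and $J(P(y))\le0.1$.

The degree of $J\circ P$ is at most $C/\rho(x,y)$. By the definition of $\rho$, it is at least $2/3$ on $B(x,c\rho(x,y))$ and at most $1/3$ on $B(y,c\rho(x,y))$. Given $\Lambda\ge1$, compose it with the polynomial $u\mapsto\mathbb P(\mathrm{Bin}(D,u)\ge D/2)$, where $D=\lceil18\Lambda\rceil$. By Hoeffding's inequality, the result is at least $1-e^{-\Lambda}$ on the first ball and at most $e^{-\Lambda}$ on the second. It takes values in $[0,1]$ and has degree at most $C\Lambda/\rho(x,y)$.

**One point.** Fix $x$ and a large $\Lambda$. By (D), each annulus $2^ir\le\rho(x,\cdot)<2^{i+1}r$, $i\ge0$, is covered by at most $C$ balls $B(y,c2^ir)$ centred in it. For each centre $y$, take the preceding polynomial with parameter $\Lambda2^{(i+1)/2}$. The product $q_x$ of these finitely many polynomials has degree at most $C\Lambda/r$. It satisfies
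$$q_x\ge\tfrac12\ \text{ on }B(x,cr),\qquad q_x(z)\le e^{-\Lambda\sqrt{\rho(x,z)/r}}\ \text{ if }\rho(x,z)\ge r.$$

**A general set.** Let $G=\sum q_x$, where $x$ runs over a maximal $cr$-separated subset of $E$. Then $G\ge1/2$ on $E$. By (D) there is $C_1$, independent of $\Lambda$, such that $G\le C_1$ everywhere and
$$G(z)\le C_1e^{-\frac\Lambda2\sqrt{\rho(z,E)/r}}\qquad\text{if }\rho(z,E)\ge r.$$
Take $q=1-(1-G/C_1)^{\lceil2C_1L\rceil}$, with $\Lambda$ a large constant multiple of $L$. ∎

Define
$$\mathcal A_{n,M}f(x)=\frac1{V(x,1/n)}\int(1+n\rho(x,y))^{-M}|f(y)|\,d\mu(y).$$
For $M>Q$ we have $\mathcal A_{n,M}f\le C\mathcal Mf$.

**Lemma 2.** *For $n\geq1$, $P\in\Pi_n$ and $M>0$,*
$$|P(x)|\le C_M\,\mathcal A_{n,M}P(x),\tag{2}$$
$$|P(x)-P(y)|\le Cn\rho(x,y)\,(1+n\rho(x,y))^{2Q+1}\mathcal MP(x).\tag{3}$$

*Proof.* Let $P^*(x)=\sup_y|P(y)|(1+n\rho(x,y))^{-M-Q}$. Take $q$ from Lemma 1 with $E=B(x,1/n)$, $r=1/n$ and $L=1$. Then $q\ge1/2$ on $E$ and $\|qP\|_\infty\le CP^*(x)$. Applying the definition of $\rho$ to $q$ and $qP$ gives
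$$|P(x)-P(y)|\le Cn\rho(x,y)P^*(x)\qquad(y\in B(x,1/n)).\tag{4}$$

Choose $y$ attaining at least half the supremum that defines $P^*(x)$. Then
$$P^*(y)\le(1+n\rho(x,y))^{M+Q}P^*(x)\le2|P(y)|.$$
So (4) gives $|P|\ge|P(y)|/2$ on $B(y,c/n)$. Average over this ball and use $V(x,1/n)\le C(1+n\rho(x,y))^QV(y,c/n)$. This yields $P^*(x)\le C\mathcal A_{n,M}P(x)$, and hence (2).

For (3), take $M=Q+1$. Use (4) if $n\rho(x,y)<1$, and the definition of $P^*$ otherwise. ∎

## 3. Off-diagonal decay for every doubling measure

The next lemma replaces the addition formula. Its commutator estimate plays the role that the Christoffel–Darboux formula has in Freud's method.

**Lemma 3.** *If $0<\sigma<s<1$, then for all Borel sets $E,E'$ at positive distance,*
$$\|1_EF(N/n)1_{E'}\|\le C\|F\|_{C^s}\,(n\rho(E,E'))^{-\sigma}.$$

*Proof.* Let $\|F\|_{C^s}=1$, $A=F(N/n)$, and let $q\in\Pi_k$ with $k\ge1$. Split the degrees into consecutive blocks of length $k$. Let $A'$ be the multiplier obtained by freezing $F(\cdot/n)$ at the left endpoint of each block. Then $\|A-A'\|\le(k/n)^s$.

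By (1), $q$ is block tridiagonal. So $[A',q]$ has two nonzero block diagonals, each of norm at most $(k/n)^s\|q\|_\infty$. Therefore
$$\|[A,q]\|\le4(k/n)^s\|q\|_\infty .$$
This is trivially true for $k=0$ as well.

We may assume $R=n\rho(E,E')\ge e$. Take $q$ from Lemma 1 with $r=\rho(E,E')$ and $L=\log R$. From $A=(1-q)A+[q,A]+Aq$ we get
$$\|1_EA1_{E'}\|\le 2R^{-1}+C(R^{-1}\log^2R)^s\le CR^{-\sigma}.\qquad∎$$

## 4. From off-diagonal decay to $L^p$

The decay in Lemma 3 is generally too slow to give integrable kernel bounds. We therefore estimate the bad part of a Calderón–Zygmund decomposition in $L^2$, in the spirit of Fefferman [Fe]. The spatial cut-offs are polynomials of low degree, so they preserve orthogonality between scales.

**Proposition 4.** *Let $|m|\le1$, $m_j=\psi_jm$ and $\sigma>0$. Suppose that for all $j\ge1$ and all Borel $E,E'$,*
$$\|1_Em_j(N)1_{E'}\|\le(2^j\rho(E,E'))^{-\sigma}.\tag{5}$$
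*Then $\|m(N)\|_{p\to p}\le C$ whenever $1<p<\infty$ and $\gamma_p<\sigma$.*

*Proof.* It suffices to bound $T=\sum_{j\le J}m_j(N)$ uniformly in $J$. Set $m_j=0$ for $j<0$ and $j>J$. Condition (5) is invariant under adjoints. By interpolation and duality, it is enough to prove weak type $(p,p)$ when $1<p<2$ and $\gamma:=\gamma_p<\sigma$.

Since $\mu(\Omega)=1$, we need only consider levels $\lambda>C\|f\|_p$. The Calderón–Zygmund decomposition [CW] gives $f=g+\sum b_i$ with $\|g\|_2^2\le C\lambda^{2-p}\|f\|_p^p$. The $b_i$ have mean zero and are supported in balls $B_i$ of radius at most $2$ with bounded overlap. Moreover,
$$\|b_i\|_p^p\le C\lambda^p\mu(B_i),\qquad u:=\sum\mu(B_i)\le C\lambda^{-p}\|f\|_p^p.$$
The $L^2$ bound handles $Tg$.

Let $\mathcal I_k$ index the balls with radius in $(2^{-k-1},2^{-k}]$. Put
$$b^{(k)}=\sum_{i\in\mathcal I_k}b_i,\qquad u_k=\sum_{i\in\mathcal I_k}\mu(B_i).$$
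Let $U_k^t$ be the open $t2^{-k}$-neighbourhood of $\bigcup_{i\in\mathcal I_k}B_i$. Then $\mu(U_k^t)\le Ct^Qu_k$ for $t\ge1$.

We estimate $m_j(N)b^{(k)}$, writing $j=k+a$ and $n=2^{j+1}$. A large constant $a_0$ is fixed below.

**Low degrees: $a\le a_0$.** For $P\in\Pi_n$ and $i\in\mathcal I_k$, the mean-zero property and (3) give
$$|\langle b_i,P\rangle|\le C2^a\lambda\int_{B_i}\mathcal MP\,d\mu.$$
Summing over $i$ and using duality,
$$\|m_j(N)b^{(k)}\|_2\le C2^a\lambda u_k^{1/2}.\tag{6}$$

**High degrees: $a>a_0$.** Let $w=\mathcal A_{n,Q+1}v$ with $v\in L^2$. The values of $w$ are comparable on balls of radius $1/n$. Hence (D) gives, for $i\in\mathcal I_k$,
$$\sup_{B_i}w^2\le C2^{aQ}\mu(B_i)^{-1}\int_{2B_i}w^2\,d\mu .$$
Bounding $\|w\|_{L^{p'}(B_i)}$ between the $L^2$ and $L^\infty$ norms, we obtain
$$\int|b_i|\,w\,d\mu\le C\lambda2^{a\gamma}\mu(B_i)^{1/2}\|w\|_{L^2(2B_i)}.$$
The balls $2B_i$, $i\in\mathcal I_k$, have bounded overlap because their radii are comparable. So
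$$\int|b^{(k)}|\,w\,d\mu\le C\lambda2^{a\gamma}u_k^{1/2}\|v\|_2.$$

On the balls $B_i$, $i\in\mathcal I_k$, inequality (2) with $M=Q+1+\sigma$ gives
$$|P|\le C\mathcal A_{n,Q+1}(1_{U_k^1}P)+C2^{-a\sigma}\mathcal A_{n,Q+1}P\qquad(P\in\Pi_n).$$
Consequently,
$$|\langle b^{(k)},P\rangle|\le C\lambda2^{a\gamma}u_k^{1/2}\big(\|1_{U_k^1}P\|_2+2^{-a\sigma}\|P\|_2\big).\tag{7}$$

Take $q=q_{k,a}$ from Lemma 1 with $E=U_k^2$, $r=2^{-k}$ and $L=\sigma a$. Fix $a_0$ so large that, for $a>a_0$, we have $L\ge1$ and $\deg q\le Ca^22^k\le2^{j-2}$.

Let $P=m_j(N)^*((1-q)v)$. Split $v$ over $U_k^2$ and its complement. The bound on $1-q$ and (5) give $\|1_{U_k^1}P\|_2\le2\cdot2^{-a\sigma}\|v\|_2$. By (7) and duality,
$$\|(1-q)m_j(N)b^{(k)}\|_2\le C2^{-a(\sigma-\gamma)}\lambda u_k^{1/2}.\tag{8}$$

Inequality (7) also gives $\|m_j(N)b^{(k)}\|_2\le C2^{a\gamma}\lambda u_k^{1/2}$. Furthermore,
$$\int_{\Omega\setminus U_k^3}q^2\,d\mu\le C\sum_{l\ge0}2^{lQ}e^{-2L2^{l/2}}u_k\le C2^{-2a\sigma}u_k.$$
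By Cauchy–Schwarz,
$$\|q\,m_j(N)b^{(k)}\|_{L^1(\Omega\setminus U_k^3)}\le C2^{-a(\sigma-\gamma)}\lambda u_k.\tag{9}$$

**Summation.** By (1), for $j\ge1$ the functions in (6) and (8) involve only degrees in $[2^{j-2},2^{j+2}]$. For fixed $a$, these intervals have bounded overlap as $k$ varies. So we may sum (6) and (8) over $k$ by orthogonality, and then over $a$. We sum (9) directly.

This gives $T\sum b_i=F_1+F_2$ with
$$\|F_1\|_2\le C\lambda u^{1/2},\qquad \|F_2\|_{L^1(\Omega\setminus U)}\le C\lambda u,$$
where $U=\bigcup_kU_k^3$ has measure at most $Cu$. Chebyshev's inequality finishes the proof. ∎

## 5. Proof of Theorem A

For (a), decrease $s$ if necessary and choose $\gamma_p<\sigma<s<1$. Lemma 3 gives (5) up to a factor $C\|m\|_{(s)}$, and Proposition 4 applies.

We now deduce (b) and (c) from (a) **without using $\gamma_p<1$**.

The upper bound in (b) follows from (a) for $\sum\pm\psi_j$ and Khintchine's inequality. The lower bound follows by duality, since $\gamma_{p'}=\gamma_p$ and $\sum_{|i-j|\le1}\psi_i\psi_j=1$.

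For (c), it is enough to prove the maximal inequality for polynomials $f$. The remaining claims follow by density.

**The lacunary maximal function.** Put $f_i=\psi_i(N)f$ and fix $x$ and $j$. Lemma 1 with $r=C2^{-j}$, $E=B(x,r)$ and $L=1$ gives $q\in\Pi_{2^j}$. Let $\tilde q=q/\int q\,d\mu$. Since $\eta(2^{-j}N)\tilde q=\tilde q$,
$$\eta(2^{-j}N)f(x)=\int f\tilde q\,d\mu+\sum_{i\le j}\int\big(f_i(x)-f_i(y)\big)\tilde q(y)\,d\mu(y).$$
By (3) and the decay of $q$, the modulus of the right side is at most $C\mathcal Mf(x)+C\sum_{i\le j}2^{i-j}\mathcal Mf_i(x)$. Hence (b) gives
$$\big\|\sup_j|\eta(2^{-j}N)f|\big\|_p\le C\|\mathcal Mf\|_p+C\big\|\mathcal M(\sup_i|f_i|)\big\|_p\le C\|f\|_p.\tag{10}$$

**Cesàro means.** We use the Mellin transform, in the manner of Cowling and Mauceri. Let $\omega$ be smooth, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1/2]$. Put
$$g(y)=\omega(y)\frac{\Gamma(y+\delta+1)}{\Gamma(y+1)},\qquad \phi_n(u)=\frac{g(n-(n+1)u)}{g(n)}.$$
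Then $S_n^\delta=\phi_n(N/(n+1))$. The function $\phi_n$ is smooth and vanishes for $u\ge1$. The standard bounds $|g^{(i)}(y)|\le C_i(1+y)^{\delta-i}$ give
$$|\phi_n^{(i)}(u)|\le C_i(1-u)^{\delta-i}\qquad(0\le u<1).$$

Choose $j$ with $2^j\le n+1<2^{j+1}$, and set $G_n(v)=\phi_n(e^v)-\eta((n+1)2^{-j}e^v)$. This function vanishes for $v\ge\log2$. It and its derivatives are $O(e^v)$ as $v\to-\infty$. Uniformly in $n$,
$$|\widehat G_n(\tau)|\le C(1+|\tau|)^{-1-\delta}.$$
To see this for $|\tau|\ge1$, smoothly cut out the part of $\phi_n(e^v)$ with $|v|\lesssim1/|\tau|$, which has $L^1$ norm $O(|\tau|^{-1-\delta})$. Then integrate the rest by parts more than $1+\delta$ times.

With the convention $0^{i\tau}=0$, Fourier inversion gives
$$\sup_n|S_n^\delta f|\le\sup_j|\eta(2^{-j}N)f|+C\int_{\mathbb R}\frac{|N^{i\tau}f|}{(1+|\tau|)^{1+\delta}}\,d\tau .$$
For $\gamma_p<s<\delta$, part (a) gives $\|N^{i\tau}\|_{p\to p}\le C(1+|\tau|)^s$. Together with (10), this proves (c). ∎

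## 6. Proof of Theorem B

Denisov [De] showed that orthonormal polynomials for a weight bounded above and below can grow almost like $\sqrt n$. We produce a related concentration directly from recurrence coefficients.

By duality we may assume $p>2$. Choose $\kappa'$ and $\beta\in(0,1)$ with
$$\kappa<\kappa'<\min(\gamma_p,2),\qquad \tfrac12(Q-1+\beta)\ge\kappa'+Q/p.\tag{11}$$

### The recurrence

Let $a_1=10$, $n_k=3\cdot2^{a_k}$ and $a_{k+1}=n_k$. The blocks $I_k=[n_k/2,3n_k/2]$ are disjoint. For $\ell\ge0$ and integers $t\ge0$, define
$$H_t^{(\ell)}=(t+1+\ell)^{Q-1}\times\begin{cases}\Big(\dfrac{n_k/2+a_k+\ell}{|t-n_k|+a_k+\ell}\Big)^{\beta},&t\in I_k,\\[2mm]1,&t\notin\bigcup_k I_k.\end{cases}$$
Write $H_t=H_t^{(0)}$. Because $\beta<1$,
$$H_t\ge(t+1)^{Q-1},\qquad\sum_{s<t}H_s\le Ct^Q.\tag{12}$$

Starting from $(R_0,Y_0)=(1,0)$, define
$$R_{t+1}=R_t\cos\theta-H_t^{-1}Y_t\sin\theta,\qquad Y_{t+1}=H_tR_t\sin\theta+Y_t\cos\theta.\tag{13}$$
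Let $z_t=H_t^{1/2}R_t+iH_t^{-1/2}Y_t$ and $b_t=\frac12\log(H_{t+1}/H_t)$. Then
$$z_{t+1}=M_{b_t}z_t,\qquad M_bz:=\cosh b\;e^{i\theta}z+\sinh b\;\overline{e^{i\theta}z}.\tag{14}$$

**Lemma 5.** *There is a constant $A\ge1$ with the following property. For $0<\theta\le\pi/2$, put $\ell=\lceil A/\theta\rceil$ and $K_t=H_t^{(\ell)}$. Then, uniformly in $t$ and $\theta$,*
$$\mathcal E_t:=K_tR_t^2+K_t^{-1}Y_t^2\asymp\ell^{Q-1}.$$

*Proof.* Note that $K_0\asymp\ell^{Q-1}$ and $|\log(K_{t+1}/K_t)|\le C/\ell$.

**(i) Initial times.** As long as $|R_s|\le2$ for $s\le t$, (12) and (13) give
$$|Y_t|\le C\theta t^Q,\qquad|R_{t+1}-R_t|\le C\theta^2(t+1).$$
By induction, $|R_t-1|\le1/2$ for $t\le t_0:=\lfloor c/\theta\rfloor$, with $c$ small. Hence $\mathcal E_t\asymp\ell^{Q-1}$ for $t\le t_0$.

For $t\ge t_0$, the definitions give $H_t\asymp K_t$ outside the blocks, and
$$c\le\frac{H_t}{K_t}\le\Big(1+\frac{\ell}{|t-n_k|+a_k}\Big)^\beta\qquad(t\in I_k).\tag{15}$$

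**(ii) Short intervals.** Let $I\subset[t_0,\infty)$ have length $O(\ell)$, and let $K$ be any one value of $K_t$ on $I$. The interval meets a bounded number of blocks. By (15) and $\beta<1$,
$$\sum_{t\in I}(H_t/K+K/H_t)\le C\ell.$$
The vector $(K^{1/2}R_t,K^{-1/2}Y_t)$ evolves by $2\times2$ matrices of determinant one and norm at most $1+\theta(H_t/K+K/H_t)$. Their products over $I$, and the inverses of those products, are therefore bounded. So all values of $\mathcal E_t$ on $I$ are comparable.

**(iii) The remaining times.** Let $k_*$ be the largest $k$ with $a_k\le\ell$, and set
$$Z=[0,2\ell]\cup[n_{k_*}-\ell,\,n_{k_*}+\ell].$$
Omit the second interval if there is no such $k$. Blocks with $k<k_*$ lie in $[0,2\ell]$. By (15), $\mathcal E_t\asymp|z_t|^2$ outside $Z$.

The complement of $Z$ consists of at most two intervals. On each of them,
$$\sup|b_t|+\sum|b_{t+1}-b_t|\le C\Big(\frac1\ell+\sum_{a_k>\ell}\frac1{a_k}\Big)\le\frac{C\theta}{A},\tag{16}$$
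with $C$ independent of $A$. This holds because the power factor contributes a monotone sequence to $b_t$, while block $k$ contributes a bounded number of monotone pieces of size $O((|t-n_k|+a_k)^{-1})$.

We now use a Turán-type quadratic form. The real-linear map $M_b$ has determinant one, so it preserves $\mathcal Q_b(z)=\operatorname{Im}(\bar z\,M_bz)$. For bounded $b,b'$,
$$\mathcal Q_0(z)=|z|^2\sin\theta,\qquad|\mathcal Q_b(z)-\mathcal Q_{b'}(z)|\le C|b-b'|\,|z|^2.$$
For $A$ large, it follows on these intervals that $\mathcal Q_{b_t}(z)\asymp\theta|z|^2$ and
$$\frac{\mathcal Q_{b_{t+1}}(z_{t+1})}{\mathcal Q_{b_t}(z_t)}=1+O\Big(\frac{|b_{t+1}-b_t|}{\theta}\Big).$$
By (16), the values of $|z_t|$ are comparable on each interval.

Finally, $[t_0,\infty)$ is covered by a chain of at most two intervals of type (ii) and two of type (iii). ∎

### The measure

Put $\varphi_t(e^{2i\theta})=e^{it\theta}z_t$. Then (14) is the Szegő recurrence with real Verblunsky coefficients $-\tanh b_t$. By Verblunsky's theorem and the Bernstein–Szegő approximation [Si, §1.7], the $\varphi_t$ are orthonormal for the probability measure
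$$d\nu=\text{weak-}\lim_{t\to\infty}\frac{d\theta}{\pi|z_t(\theta)|^2}\qquad\text{on }\mathbb R/\pi\mathbb Z.$$
This measure is invariant under $\theta\mapsto\pi-\theta$.

Take the limit along $t$ outside the blocks. For $0<\theta\le\pi/2$, Lemma 5 gives $|z_t|^2\asymp\theta^{1-Q}$ if $t\ge t_0$, and step (i) gives $|z_t|^2\ge1/4$ otherwise. So $\nu$ has a density comparable to $\sin^{Q-1}\theta$.

The image of $\nu$ under $x=\cos\theta$ is therefore $d\mu=h(x)(1-x^2)^{Q/2-1}dx$ with $h\asymp1$. Since $\rho(\cos\theta,\cos\theta')\asymp|\theta-\theta'|$, this measure satisfies (D).

Eliminating $Y_t$ from (13) gives $R_1=x$ and
$$xR_t=\pi_tR_{t+1}+(1-\pi_t)R_{t-1},\qquad\pi_t=\frac{H_t}{H_t+H_{t-1}}.\tag{17}$$
Thus $R_t$ is a polynomial in $x$ of degree $t$, has the parity of $t$, and satisfies $R_t(1)=1$.

Orthogonality of $\varphi_t$ gives $\int z_t\cos(j\theta)\,d\nu=0$ for $0\le j<t$ with $j\equiv t\pmod 2$. Taking real parts, and using symmetry for the other parity, we see that the $R_t$ are the orthogonal polynomials of $\mu$.

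### The test function

Let $n=n_k$, $a=a_k\asymp\log n$ and $t=n+2$. By (17),
$$f:=(1-x^2)R_t=w_+(R_t-R_{t+2})+w_-(R_t-R_{t-2}),$$
where $w_+=\pi_t\pi_{t+1}$ and $w_-=(1-\pi_t)(1-\pi_{t-1})$. For $j=t-1,t,t+1$ we have $\log(H_j/H_{j-1})=-\beta/a+O(a^{-2})$. Hence
$$w_\pm=\frac14\mp\frac{\beta}{4a}+O(a^{-2}).$$
Evaluating at $x=1$ and using Taylor's formula, we obtain for large $k$
$$|\operatorname{proj}_{n+4}f(1)|\ge c,\qquad |F(N/n)f(1)|=\Big|\frac{2F'(1)}n(w_--w_+)+O(n^{-2})\Big|\ge\frac{c_F}{na}.\tag{18}$$

At this value of $t$ we have $K_t\ge ca^{-1}\ell^{Q-1}(1+n/\ell)^{Q-1+\beta}$. Lemma 5, parity and (11) give
$$|R_t(\cos\theta)|\le Ca\,(n\sin\theta)^{-\kappa'-Q/p}.$$
Since $\kappa'<2$, it follows that $\|f\|_p\le Ca\,n^{-\kappa'-Q/p}$.

On the other hand, every $P\in\Pi_{2n}$ satisfies $|P|\ge\|P\|_\infty/2$ on some ball of radius $c/n$. So $\|P\|_p\ge cn^{-Q/p}|P(1)|$. Combining this with (18),
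$$\|\operatorname{proj}_{n+4}\|_{p\to p}\ge\frac{c\,n^{\kappa'}}{\log n},\qquad\|F(N/n)\|_{p\to p}\ge\frac{c_F\,n^{\kappa'-1}}{\log^2n}.$$
Since $\kappa'>\kappa$, this proves the theorem on the interval.

If $Q=d$, then $\mu$ is, up to a constant, the image of the weighted measure on $\mathbb S^d$ under $x\mapsto x_{d+1}$. Averaging over $O(d)$ shows that $R_t(x_{d+1})$ is orthogonal to all polynomials of lower degree on the sphere. The same test functions therefore apply. ∎

## 7. Proof of Theorem C

An operator $A$ has *propagation at most $r$* if $1_EA1_{E'}=0$ whenever $\rho(E,E')>r$. Propagations add under composition. Let $e_r(A)$ be the norm distance from $A$ to the operators of propagation at most $r$. This is a seminorm, and the same definition applies on $L^2(\mu;\mathbb C^D)$.

Let $T_j$ denote the Chebyshev polynomials. For contractions $A_i$ and a self-adjoint contraction $A$,
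$$e_{jr}(A_1\cdots A_j)\le2\sum_i e_r(A_i),\qquad e_{jr}(T_j(A))\le2j^2e_r(A).\tag{19}$$

To prove this, note that an approximant with error $e$ becomes a contraction with error at most $2e$ after division by $1+e$. It can be taken self-adjoint if $A$ is. The first bound then follows by telescoping. The second follows from the identity
$$T_j(A)-T_j(B)=U_{j-1}(A)(A-B)+2\sum_{i=1}^{j-1}U_{j-1-i}(A)(A-B)T_i(B),$$
where $U_i$ are the Chebyshev polynomials of the second kind and $\|U_i(A)\|\le i+1$.

**Lemma 6.** *Assume (L). Let $F\in C^s$ be supported in a fixed compact subset of $(0,\infty)$, and let $0<\sigma<s$. Then*
$$e_{R/n}(F(N/n))\le C\|F\|_{C^s}R^{-\sigma}\qquad(R\ge1).$$

*Proof.* Bounded $n$ are trivial, because $e_r=0$ for $r\ge2$. For large $n$, use a partition of unity and replace $n$ by comparable integers. This reduces the claim to $\operatorname{supp}F\subset[5/4,7/4]$ and $\|F\|_{C^s}=1$.

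Then $F=G\circ\eta$ with $\|G\|_{C^s}\le C$. So $F(N/n)=G(A)$ with $A=\eta(N/n)$. By (L) and Schur's test, $e_{u/n}(A)\le C_Mu^{-M}$ for all $M$.

By Jackson's theorem, $G$ is within $CD^{-s}$ on $[-1,1]$ of a polynomial of degree $D=\lceil R^{\sigma/s}\rceil$. The Chebyshev coefficients of that polynomial are bounded. So (19) gives
$$e_{R/n}(G(A))\le CD^{-s}+C_MD^3(R/D)^{-M}\le CR^{-\sigma}$$
for $M$ large. ∎

Lemma 6, Proposition 4 and Section 5 show that (L) implies (a)–(c) for all $1<p<\infty$. It remains to prove (L) for $h\mu$.

We may assume $\Omega\subset[-1,1]^d$ and $0<h\le1$ on $\Omega$. Let $N_h$ be the degree operator of $h\mu$. Fix $M\ge1$, let $n$ be large, and put
$$k=\lceil n^{1/(3M+4)}\rceil .$$
We write $O(n^{-\infty})$ for a bound by every negative power of $n$, uniform in all other indices.

Let $v=\sum_{|\alpha|\le k}c_\alpha T_{\alpha_1}(x_1)\cdots T_{\alpha_d}(x_d)$ be the truncated Chebyshev expansion of $1-h$. Since $h$ is smooth, $\sum|c_\alpha|\le C$ and $\|v-(1-h)\|_\infty=O(n^{-\infty})$. On $\Omega$, both $|v|$ and $|1-h|$ are bounded by a constant less than $1$.

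**Step 1: a perturbation series.** Let $S_t$ and $S_t^h$ be the orthogonal projections onto $\Pi_t$ for $\mu$ and $h\mu$. The function $w=f-S_t^hf$ satisfies $S_t(hw)=0$ and $(I-S_t)w=(I-S_t)f$. Thus
$$w=(I-S_t)f+S_t(1-h)w.$$
Iterating, and then replacing $1-h$ by $v$,
$$S_t-S_t^h=\sum_{j=1}^k(S_tv)^j(I-S_t)+O(n^{-\infty}).$$
Average this with the weights $d_t=\eta(t/n)-\eta((t+1)/n)$, which are nonnegative and sum to $1$. We get
$$\eta(N_h/n)=\eta(N/n)-W+O(n^{-\infty}),\qquad W=\sum_{j=1}^k\sum_td_t(S_tv)^j(I-S_t).\tag{20}$$

**Step 2: $W$ is small.** By (1),
$$v(\theta):=e^{i\theta N}ve^{-i\theta N}=\sum_{|a|\le k}e^{ia\theta}v_a,$$
where $v_a$ shifts the degree by exactly $a$. For $b\ge1$,
$$(S_tv)^j\operatorname{proj}_{t+b}=\sum_{i_1,\dots,i_j\le0}v_{i_j-i_{j-1}}\cdots v_{i_2-i_1}v_{i_1-b}\operatorname{proj}_{t+b}.\tag{21}$$
The operator to the left of $\operatorname{proj}_{t+b}$ on the right side does not depend on $t$. Only $b\le k$ and indices $i_l\ge-k^2$ contribute.

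Let $\chi$ be a smooth function of $N/n$ with values in $[0,1]$, equal to $1$ on $[1/2,3]$ and supported in $[1/4,4]$. Since $k^2=o(n)$, we may replace each $v_a$ in (21) by $\chi v_a\chi$ whenever $d_t\neq0$.

The operator matrix
$$\mathbf V=(\chi v_{i-i'}\chi)_{-k^2\le i,i'\le k}$$
is a contraction, because it is a compression of multiplication by $\chi v(\theta)\chi$ on $L^2(\mathbb T;L^2(\mu))$. Let $\mathbf P$ be the projection onto the coordinates $i\le0$. Then
$$W=\frac1n\sum_{j,b=1}^k\ \sum_{i=-k^2}^0\big[(\mathbf P\mathbf V)^j\big]_{i,b}\,F_b(N/n),\tag{22}$$
where $F_b(\lambda)=n[\eta(\lambda-b/n)-\eta(\lambda-(b-1)/n)]$. The $F_b$ are supported in $[1,3]$ and uniformly bounded in every $C^s$. In particular,
$$\|W\|\le Ck^4/n.\tag{23}$$

**Step 3: $W$ is almost local.** For a coordinate function $x_l$, (1) gives
$$x_l(\theta):=e^{i\theta N}x_le^{-i\theta N}=x_l+i\sin\theta\,[N,x_l]+(\cos\theta-1)[N,[N,x_l]].$$
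Let $\chi_1$ be another smooth function of $N/n$ with values in $[0,1]$, compactly supported in $(0,\infty)$ and equal to $1$ on $[1/8,5]$. The self-adjoint contraction $X_l=\chi_1x_l(\theta)\chi_1$ is a bounded linear combination of operators
$$(N^a\chi_1)\,x_l\,(N^{a'}\chi_1),\qquad a+a'\le2.$$
Since $k$ is comparable to a positive power of $n$, Lemma 6 gives $e_{2k/n}(X_l)=O(n^{-\infty})$.

A product of at most $k$ operators $x_l(\theta)$ changes degrees by at most $k$. So, next to $\chi$, every inserted factor $\chi_1$ acts as the identity, and
$$\chi v(\theta)\chi=\sum_{|\alpha|\le k}c_\alpha\,\chi\,T_{\alpha_1}(X_1)\cdots T_{\alpha_d}(X_d)\,\chi .$$
By (19), $e_{Ck^2/n}(\chi v(\theta)\chi)=O(n^{-\infty})$.

Each $\chi v_a\chi$ is an average of $e^{-ia\theta}\chi v(\theta)\chi$ over $2k+1$ values of $\theta$, so it obeys the same bound. The matrix $\mathbf V$ has $O(k^4)$ entries, so $e_{Ck^2/n}(\mathbf P\mathbf V)=O(n^{-\infty})$. Applying (19) to the powers in (22) gives
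$$e_{Ck^3/n}(W)=O(n^{-\infty}).\tag{24}$$

**Step 4: kernel bounds.** Let $R=n\rho(E,E')\in[1,2n]$. If $R>Ck^3$, use (24). If $R\le Ck^3$, then (23) and the choice of $k$ give $\|W\|\le C_MR^{-M}$. In both cases, (20) and (L) for $\mu$ give
$$\|1_E\,\eta(N_h/n)\,1_{E'}\|\le C_MR^{-M}.\tag{25}$$
For bounded $n$ this is trivial.

Now apply (2) for the measure $h\mu$, together with the Hahn–Banach theorem. For each $x$ there is a function $g_x$ with
$$P(x)=\int Pg_x\,h\,d\mu\quad(P\in\Pi_{2n}),\qquad|g_x(z)|\le\frac{C_M(1+n\rho(x,z))^{-M}}{V(x,1/n)}.$$
The kernel of $\eta(N_h/n)$ has degree at most $2n$ in each variable. Therefore
$$L_n^h(x,y)=\int g_x\cdot\eta(N_h/n)g_y\;h\,d\mu.$$

Take $M>Q$ and put $R=n\rho(x,y)$. Then $\|g_x\|_2\le CV(x,1/n)^{-1/2}$, which settles the case $R\le3$. For $R>3$, the part of $g_x$ outside $B(x,\rho(x,y)/3)$ has $L^2$ norm at most $CR^{Q/2-M}V(x,1/n)^{-1/2}$, and likewise for $g_y$. Apply (25) to the two inner parts. We obtain
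$$|L_n^h(x,y)|\le\frac{C_M(1+R)^{Q/2-M}}{\sqrt{V(x,1/n)V(y,1/n)}}.$$
Since $M$ is arbitrary, $h\mu$ satisfies (L). ∎

## References

[AAD] M. Alexis, A. Aptekarev, S. Denisov, *Continuity of weighted operators, Muckenhoupt $A_p$ weights, and Steklov problem for orthogonal polynomials*, Int. Math. Res. Not. (2022).

[BC] A. Bonami, J.-L. Clerc, *Sommes de Cesàro et multiplicateurs des développements en harmoniques sphériques*, Trans. Amer. Math. Soc. 183 (1973), 223–263.

[COSY] P. Chen, E. M. Ouhabaz, A. Sikora, L. Yan, *Sharp spectral multipliers without semigroup framework and application to random walks*, arXiv:1902.11002.

[CW] R. Coifman, G. Weiss, *Analyse harmonique non-commutative sur certains espaces homogènes*, Lecture Notes in Math. 242, Springer, 1971.

[De] S. Denisov, *The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,1/w\in L^\infty(\mathbb T)$*, arXiv:1611.00267.

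[DOS] X. T. Duong, E. M. Ouhabaz, A. Sikora, *Plancherel-type estimates and sharp spectral multipliers*, J. Funct. Anal. 196 (2002).

[DP] F. Dai, A. Prymak, *Optimal polynomial meshes exist on any multivariate convex domain*, arXiv:2205.14111.

[DX] F. Dai, Y. Xu, *Maximal function and multiplier theorem for weighted space on the unit sphere*, J. Funct. Anal. 249 (2007).

[Fe] C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970).

[Fr] G. Freud, *Orthogonal Polynomials*, Pergamon, 1971.

[KPX] G. Kerkyacharian, P. Petrushev, Y. Xu, *Gaussian bounds for the weighted heat kernels on the interval, ball, and simplex*, Constr. Approx. 51 (2020).

[LR] L. Langen, M. Rösler, *Littlewood–Paley theory for orthogonal expansions associated with root systems*, arXiv:2609.12722.

[Si] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, Amer. Math. Soc., 2005.

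[X1] Y. Xu, *Maximal functions and multiplier theorem for Fourier orthogonal series*, arXiv:2112.02635.

[X2] Y. Xu, *Approximation and localized polynomial frame on conic domains*, arXiv:2011.14180.

[X3] Y. Xu, *Highly localized kernels on space of homogeneous type*, arXiv:2406.16345.
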